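\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\LTop}{LTop}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\op}{\mathrm{op}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
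\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Structured Spaces: A Short Construction of Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction: Local Homomorphisms}

Let $\phi: A \to R$ be a homomorphism of commutative rings, with $R$ local.
For each $a \in A$, we can ask whether $\phi(a)$ is a unit. The answers
single out a point $\mathfrak{p}$ of $\Spec A$, and they do not change when
we follow $\phi$ by a local homomorphism $R \to R'$. They also determine the
ring $A_{\mathfrak{p}}$, which is the colimit of the rings $A[1/a]$ for which
the answer is yes. This suggests a recipe for constructing spectra: collect
the data which local homomorphisms cannot change, and use them as a site.

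The purpose of this paper is to show that the recipe can be followed literally
for the geometries of Lurie's \emph{Structured Spaces} \cite{dagv}. The outcome
is a short proof of the main existence theorem of that paper
\cite[Theorem 2.1.1]{dagv}:

\begin{theorem*}
For every transformation of geometries $f: \cG \to \cG'$, the restriction
functor $\LTop(\cG') \to \LTop(\cG)$ has a left adjoint.
\end{theorem*}

Here is the idea. Fix a $\cG$-structured $\infty$-topos $(\cX,\cO)$. A morphism
from $(\cX,\cO)$ to the restriction of a $\cG'$-structured $\infty$-topos
$(\cY,\cR)$ involves a functor $p: \cX \to \cY$, the sheaf $\cR$, and a local
map $p\cO \to \cR f$. We encode all three in a single left exact functor
$F: \cE \to \cY$, where $\cE$ is small and independent of $\cY$. Some objects of
$\cE$ have values which are unaffected by local changes of $\cR$. For ringed
spaces, a typical such object describes the part of an open set on which a
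given section of $\cO$ becomes a unit in $\cR$. We use these objects to form
a full subcategory $\cE_0 \subseteq \cE$. The one calculation in the proof
shows that the left Kan extension of $F|\cE_0$ maps locally to $F$. It follows
that the spectrum is a left exact localization of the presheaves on $\cE_0$.

\subsection*{Overview}

In \S\ref{sec:local} we recall the definitions, state the general facts that
we use, and carry out the calculation just mentioned. The theorem is proved in
\S\ref{sec:rel}. In \S\ref{sec:abs}, which is not needed for that proof, we
apply the same calculation to recover the explicit description of absolute
spectra \cite[Theorem 2.2.12]{dagv}. No result of \cite{dagv} is assumed.

Spectra of ringed topoi go back to Hakim \cite{hakim}. Cole \cite{cole} gave a
general construction for $1$-topoi, which takes a factorization theorem as input
and produces the spectrum by $2$-categorical limits of topoi. Coste \cite{coste}
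proved a suitable factorization theorem and described sites for the spectra;
see also Dubuc \cite{dubuc}, Osmond \cite{osmond} and Aratake \cite{aratake}.
The proof in \cite{dagv} has the same shape as Cole's. It first constructs a
factorization system on $\cG$-structures which is compatible with change of
$\infty$-topos. It then represents the two classes of that system by
$\infty$-topoi, and assembles the spectrum from these using path
$\infty$-topoi and fiber products. The absolute spectrum is identified by a
separate argument. The proof below uses no factorization system, no limits of
$\infty$-topoi, and no pro-objects.

Several of its ingredients are borrowed. The triples of \S\ref{sec:rel} are
those classified by Cole's comma topos, and a correspondence is completed
under finite limits in a similar way in \cite[Lemma 2.1.6]{dagv}. The
subcategory $\cE_0$ is a form of Coste's site, for the final object.
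The interaction between left Kan extensions and admissible pullbacks in
Lemma \ref{lem:key} appears, in a more elaborate form, in
\cite[Proposition 1.2.14]{dagv}, and it is built into the notion of a fractured
$\infty$-topos \cite[Chapter 20]{sag}. Part (2) of Lemma \ref{lem:covers} is
well known; see \cite[\S 1]{osmond} or the proof of \cite[Theorem 1.3.1]{dagv}.
Our contribution is the observation that, after passing to $\cE$, the case of
the final object already contains the whole relative theorem.

\subsection*{Notation and Terminology}

A reference beginning with the letter T is to \cite{htt}. We write $\cS$ for
the $\infty$-category of spaces, $\cP(\cC)$ for presheaves on $\cC$, and
$\cC^{\simeq}$ for the maximal subgroupoid of $\cC$. Left exact functors from
$\cC$ to $\cY$ form the $\infty$-category $\Lex(\cC,\cY)$. By a \emph{geometric
morphism} $\cX \to \cY$ of $\infty$-topoi we always mean the inverse image
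functor, which preserves small colimits and finite limits. These functors form
the $\infty$-category $\Fun^{\ast}(\cX,\cY)$, and they are the morphisms of
$\LTop$. Mapping spaces are allowed to be large. We do not distinguish between
small and essentially small $\infty$-categories.

\section{Local Transformations}\label{sec:local}

We review structured $\infty$-topoi in \S\ref{sec:defs} and some standard
universal properties in \S\ref{sec:facts}. In \S\ref{sec:key} we prove the
result on which both constructions of \S\ref{sec:spectra} depend.

\subsection{Structured $\infty$-Topoi}\label{sec:defs}

\begin{definition}
Let $S$ be a collection of morphisms in an $\infty$-category $\cE$, and let
$\cY$ be an $\infty$-topos. A transformation $F' \to F$ of functors
$\cE \to \cY$ is \emph{$S$-local} if the map
$$ F'(U) \to F'(X) \times_{F(X)} F(U) $$
is an equivalence for each $U \to X$ in $S$.
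\end{definition}

A \emph{geometry} is a small idempotent complete $\infty$-category $\cG$ with
finite limits, together with a class of \emph{admissible} morphisms and a
Grothendieck topology generated by covering families of admissible morphisms
(the \emph{admissible coverings}). The admissible morphisms contain the
equivalences and are stable under composition, base change and retracts.
They also satisfy cancellation: if $v$ and $vu$ are admissible, so is $u$.
A \emph{transformation of geometries} is a left exact functor which preserves
admissible morphisms and admissible coverings.

A \emph{$\cG$-structure} on an $\infty$-topos $\cY$ is a left exact functor
$\cR: \cG \to \cY$ such that $\coprod_i \cR(U_i) \to \cR(X)$ is an effective
epimorphism for each admissible covering $\{U_i \to X\}$. A transformation of
functors on $\cG$ is \emph{local} if it is local with respect to the admissible
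morphisms. The $\cG$-structures on $\cY$ and their local transformations form an
$\infty$-category $\Str^{\loc}_{\cG}(\cY)$.

Finally, $\LTop(\cG) \to \LTop$ is the coCartesian fibration classified by
$\cY \mapsto \Str^{\loc}_{\cG}(\cY)$; see \cite[Definition 1.4.8]{dagv}. Thus
the space of morphisms $(\cX,\cO) \to (\cY,\cR)$ is the space of pairs
$$ \bigl(\, p \in \Fun^{\ast}(\cX,\cY)^{\simeq}, \quad
   \alpha: p\cO \to \cR \text{ local} \,\bigr), $$
and composition is given by $(q,\beta)(p,\alpha) = (qp, \beta \circ q\alpha)$.
A transformation of geometries $f: \cG \to \cG'$ induces the \emph{restriction
functor} $(\cY,\cR) \mapsto (\cY, \cR f)$.

\begin{lemma}\label{lem:covers}
Let $\cG$ be a geometry, $\cZ$ an $\infty$-topos, and $\cR: \cG \to \cZ$ a left
exact functor. Let $W(\cR)$ consist of the inclusions into $\cR(X)$ of the
images of the maps $\coprod_i \cR(U_i) \to \cR(X)$, where $\{U_i \to X\}$ runs
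over the admissible coverings.
\begin{itemize}
\item[$(1)$] The set $W(\cR)$ is small. For a geometric morphism
$q: \cZ \to \cY$, the functor $q\cR$ is a $\cG$-structure if and only if $q$
inverts $W(\cR)$.
\item[$(2)$] If there is a local transformation from $\cR$ to a
$\cG$-structure $\cR'$, then $\cR$ is a $\cG$-structure.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion $(1)$ holds because each $\cR(X)$ has a small set of subobjects, and
$q$ preserves coproducts and images. In the situation of $(2)$, the map
$\coprod_i \cR(U_i) \to \cR(X)$ is a base change of the effective epimorphism
$\coprod_i \cR'(U_i) \to \cR'(X)$.
\end{proof}

\subsection{Presentations}\label{sec:facts}

Besides the elementary properties of $\infty$-topoi and Kan extensions, we
need four facts from \cite{htt}. In each of them, $\cY$ is an arbitrary
$\infty$-topos.

\begin{itemize}
\item[(A)] Let $\cC$ be a small $\infty$-category with finite limits. Restriction
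along the Yoneda embedding is an equivalence
$\Fun^{\ast}(\cP(\cC),\cY) \simeq \Lex(\cC,\cY)$ (T.5.1.5.6, T.6.1.5.2).
We write $\widehat{p}$ for the geometric morphism which extends
$p \in \Lex(\cC,\cY)$.

\item[(B)] Every small set $W$ of morphisms in $\cP(\cC)$ generates a left exact
localization $\lambda: \cP(\cC) \to \cZ$. This is a geometric morphism of
$\infty$-topoi, and composition with it identifies $\Fun^{\ast}(\cZ,\cY)$ with the
full subcategory of $\Fun^{\ast}(\cP(\cC),\cY)$ of functors which invert $W$
(T.6.2.1.1, T.6.2.1.2, T.5.5.4.15, T.5.5.4.20).

\item[(C)] Every small set of objects of an $\infty$-topos $\cX$ lies in a small
full subcategory $\cC \subseteq \cX$, closed under finite limits, for which the
induced functor $\cP(\cC) \to \cX$ is the localization of (B) for some small set
$W_0$. One takes the $\kappa$-compact objects for a suitably large $\kappa$
(proof of T.6.1.5.3, and T.5.5.4.16). By (A) and (B), restriction then identifies
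$\Fun^{\ast}(\cX,\cY)$ with the full subcategory of those $p \in \Lex(\cC,\cY)$
for which $\widehat{p}$ inverts $W_0$.

\item[(D)] Let $\cM$ be a small $\infty$-category with a chosen set of cones
$K^{\triangleleft} \to \cM$, each $K$ being finite. There is a functor
$\cM \to \cE$, where $\cE$ is small and has finite limits, such that restriction
identifies $\Lex(\cE,\cY)$ with the full subcategory of $\Fun(\cM,\cY)$ of
functors carrying the chosen cones to limit cones. This is the dual of
T.5.3.6.2; the $\infty$-category constructed there is small because it is
generated by $\cM$ under finite limits.
\end{itemize}

\subsection{The Universal Local Transformation}\label{sec:key}

Throughout this section, $\cE$ is a small $\infty$-category with finite limits
and $S$ is any collection of morphisms in $\cE$.

\begin{notation}\label{not:petit}
Let $\cE_0 \subseteq \cE$ be the smallest full subcategory which is closed under
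finite limits and has the following property:
\begin{itemize}
\item[$(\ast)$] If $V \in \cE_0$, if $U \to X$ belongs to $S$, and if $V \to X$ is
any morphism of $\cE$, then $V \times_X U \in \cE_0$.
\end{itemize}
Let $h: \cE \to \cP(\cE_0)$ be the left exact functor
$X \mapsto \Map_{\cE}(-,X)|\cE_0$.
\end{notation}

\begin{proposition}\label{prop:key}
Let $\cY$ be an $\infty$-topos and $F: \cE \to \cY$ a left exact functor.
Then the space of pairs
$$ \bigl(\, q \in \Fun^{\ast}(\cP(\cE_0),\cY)^{\simeq}, \quad
   \beta: qh \to F \text{ $S$-local} \,\bigr) $$
is contractible.
\end{proposition}

To prepare for the proof, note that $h|\cE_0$ is the Yoneda embedding, and that
every presheaf is the colimit of the representables mapping to it (T.5.1.5.3).
For every geometric morphism $q: \cP(\cE_0) \to \cY$, we therefore have
\begin{equation}\label{eq:colim}
 qh(X) \simeq \colim_{V \to X,\ V \in \cE_0} qh(V).
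\end{equation}
In other words, $qh$ is a left Kan extension of $qh|\cE_0$.

\begin{lemma}\label{lem:key}
In the situation of Proposition \ref{prop:key}, let $q: \cP(\cE_0) \to \cY$ be a
geometric morphism. A transformation $\beta: qh \to F$ is $S$-local if and only
if $\beta|\cE_0$ is an equivalence.
\end{lemma}

\begin{proof}
Both $qh$ and $F$ are left exact. Suppose that $\beta$ is $S$-local. The objects
$V$ for which $\beta_V$ is an equivalence are closed under finite limits. They
also have property $(\ast)$, since
$$ qh(V \times_X U) \simeq qh(V) \times_{qh(X)} qh(U)
   \simeq qh(V) \times_{F(X)} F(U) \simeq F(V) \times_{F(X)} F(U)
   \simeq F(V \times_X U). $$
They therefore include $\cE_0$.

Conversely, suppose that $\beta|\cE_0$ is an equivalence, and let $U \to X$
belong to $S$. We must show that $qh(U) \to qh(X) \times_{F(X)} F(U)$ is an
equivalence. By \eqref{eq:colim} and the universality of colimits in $\cY$, this
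can be tested after base change along each map $qh(V) \to qh(X)$ arising from
a morphism $V \to X$ with $V \in \cE_0$. The base change is the map
$$ qh(V \times_X U) \to qh(V) \times_{F(X)} F(U)
   \simeq F(V) \times_{F(X)} F(U) \simeq F(V \times_X U). $$
This is the component of $\beta$ at $V \times_X U$, which lies in $\cE_0$
by $(\ast)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Restriction to $\cE_0$ defines a map of right fibrations
$$ \Fun^{\ast}(\cP(\cE_0),\cY) \times_{\Fun(\cE,\cY)} \Fun(\cE,\cY)_{/F}
   \longrightarrow \Lex(\cE_0,\cY)_{/(F|\cE_0)} $$
covering the equivalence of (A). On fibers it is the map
$\Map(qh,F) \to \Map(qh|\cE_0, F|\cE_0)$, which is an equivalence because $qh$ is
a left Kan extension. The displayed functor is therefore an equivalence.
By Lemma \ref{lem:key}, the pairs $(q,\beta)$ with $\beta$ $S$-local correspond
exactly to the final objects of the right hand side. These form a contractible
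space.
\end{proof}

\section{Construction of Spectra}\label{sec:spectra}

We now apply Proposition \ref{prop:key} to two choices of $\cE$. The first gives
the relative spectrum of an arbitrary structured $\infty$-topos. The second
gives the absolute spectrum of a pro-object, together with its usual site.

\subsection{The Relative Case}\label{sec:rel}

\begin{theorem}\label{thm:rel}
Let $f: \cG \to \cG'$ be a transformation of geometries and let
$(\cX,\cO) \in \LTop(\cG)$. There is an object $(\cX',\cO') \in \LTop(\cG')$ and
a morphism $(\pi,\eta): (\cX,\cO) \to (\cX',\cO' f)$ such that, for every
$(\cY,\cR) \in \LTop(\cG')$, composition with $(\pi,\eta)$ gives an equivalence
$$ \theta: \Map_{\LTop(\cG')}\bigl((\cX',\cO'),(\cY,\cR)\bigr) \to
   \Map_{\LTop(\cG)}\bigl((\cX,\cO),(\cY,\cR f)\bigr). $$
Consequently, the restriction functor $\LTop(\cG') \to \LTop(\cG)$ has a left
adjoint.
\end{theorem}

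\begin{proof}
We first construct $\cE$ and $S$. Choose $\cC \subseteq \cX$ and $W_0$ as in (C),
with $\cC$ containing the image of $\cO$. Glue $\cG \times \Delta^1$ to $\cC$ along
$\cO$ and to $\cG'$ along $f$, to obtain the homotopy pushout of
$\infty$-categories
$$ \cM = \cC \amalg_{\cG \times \{0\}} (\cG \times \Delta^1)
   \amalg_{\cG \times \{1\}} \cG'. $$
Apply (D) to the finite limit cones of $\cC$, the finite limit cones of $\cG'$,
and the squares $u \times \Delta^1$ for $u$ admissible in $\cG$. For the resulting
$\cE$, we can identify $\Lex(\cE,\cY)$ with the $\infty$-category of triples
$$ \bigl(\, p \in \Lex(\cC,\cY), \quad \cR \in \Lex(\cG',\cY), \quad
   \alpha: p\cO \to \cR f \text{ local} \,\bigr). $$
A morphism of triples consists of transformations $\gamma: p_1 \to p_2$ and
$\beta: \cR_1 \to \cR_2$, together with a homotopy
$\alpha_2 \circ \gamma\cO \simeq \beta f \circ \alpha_1$. Let $S$ consist of the
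images in $\cE$ of the admissible morphisms of $\cG'$ and of the morphisms
$V \to 1$ of $\cC$. Then a morphism of triples is $S$-local if and only if
$\beta$ is local and $\gamma$ is an equivalence.

Call a triple \emph{good} if $p$ extends to a geometric morphism $\cX \to \cY$
and $\cR$ is a $\cG'$-structure. Part (2) of Lemma \ref{lem:covers} gives:
\begin{itemize}
\item[$(a)$] If $F' \to F$ is $S$-local and $F$ is good, then $F'$ is good.
\end{itemize}
Let $h: \cE \to \cP(\cE_0)$ be as in Notation \ref{not:petit}. Regard it as a
triple $(p_h,\cR_h,\alpha_h)$, and set $W = \widehat{p}_h(W_0) \cup W(\cR_h)$.
By (C) and part (1) of Lemma \ref{lem:covers}, we have:
\begin{itemize}
\item[$(b)$] A geometric morphism $q: \cP(\cE_0) \to \cY$ inverts $W$ if and only
if the triple $qh$ is good.
\end{itemize}
Let $\lambda: \cP(\cE_0) \to \cX'$ be the left exact localization generated by $W$.
By $(b)$, the triple $\lambda h$ is good. It therefore consists of a geometric
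morphism $\pi: \cX \to \cX'$, a $\cG'$-structure $\cO'$ on $\cX'$, and a local
transformation $\eta: \pi\cO \to \cO' f$.

It remains to compute the fibers of $\theta$. Let $\cT \subseteq \Lex(\cE,\cY)$
be the subcategory of good triples and $S$-local morphisms. By (C), it is the
comma $\infty$-category of the two functors
$$ \Fun^{\ast}(\cX,\cY)^{\simeq} \xrightarrow{\ p \,\mapsto\, p\cO\ }
   \Str^{\loc}_{\cG}(\cY) \xleftarrow{\ \cR f \,\leftarrow\, \cR\ }
   \Str^{\loc}_{\cG'}(\cY). $$
The left hand term is an $\infty$-groupoid, so the projection
$\cT \to \Str^{\loc}_{\cG'}(\cY)$ is a left fibration. Its fiber $\cT_{\cR}$ is
the target of $\theta$. A point of the source of $\theta$ is a geometric
morphism $q: \cX' \to \cY$ with a local map $\beta: q\cO' \to \cR$, and
$$ \theta(q,\beta) = (q\pi,\ \beta f \circ q\eta) $$
is the transport along $\beta$ of the triple $q\lambda h = (q\pi, q\cO', q\eta)$.
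By unique lifting, the source of $\theta$ is thus the space of all $q$ equipped
with a morphism in $\cT$ from $q\lambda h$ to an object of $\cT_{\cR}$, and
$\theta$ records that object. The fiber of $\theta$ over $F \in \cT_{\cR}$ is
therefore the space of pairs
$$ \bigl(\, q \in \Fun^{\ast}(\cX',\cY)^{\simeq}, \quad
   q\lambda h \to F \text{ $S$-local} \,\bigr). $$
By (B), this is the union of those components of the space in Proposition
\ref{prop:key} on which the geometric morphism $\cP(\cE_0) \to \cY$ inverts $W$.
Since $F$ is good, $(a)$ and $(b)$ show that every component has this property.
The fiber is therefore contractible.
\end{proof}

\begin{remark}
The argument does not use the idempotent completeness of $\cG$ or $\cG'$, nor
any stability property of their admissible morphisms. It applies equally to
small $\infty$-categories with finite limits equipped with an arbitrary set of
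marked morphisms and an arbitrary set of families of marked morphisms.
\end{remark}

\subsection{The Absolute Case}\label{sec:abs}

Let $\cG$ be a geometry, regarded as a full subcategory of
$\Pro(\cG) = \Lex(\cG,\cS)^{\op}$. A left exact functor $\cR: \cG \to \cY$ has
global sections $\Gamma\cR = \Map_{\cY}(1,\cR(-)) \in \Lex(\cG,\cS)$.

\begin{notation}
Fix $A \in \Pro(\cG)$. Let $\cD \subseteq \Pro(\cG)_{/A}$ be the full subcategory
of objects of the form $A \times_X U$, where $U \to X$ is admissible in $\cG$ and
$A \to X$ is arbitrary. We will see in Lemma \ref{lem:site} that if $V \in \cD$,
then $V \times_X U \in \cD$ for every map $V \to X$ and every admissible $U \to X$.
Give $\cD$ the coarsest topology containing the families
$\{V \times_X U_i \to V\}$, where $V \in \cD$, the map $V \to X$ is arbitrary, and
$\{U_i \to X\}$ is an admissible covering in $\cG$.

Define $\widetilde{\cO}: \cG \to \cP(\cD)$ by
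$\widetilde{\cO}(X)(V) = \Map_{\Pro(\cG)}(V,X)$, and let
$\cO_A: \cG \to \Shv(\cD)$ be its sheafification. Since
$\Gamma\widetilde{\cO} \simeq A$, there is a canonical map
$A \to \Gamma\cO_A$ in $\Lex(\cG,\cS)$.
\end{notation}

\begin{theorem}\label{thm:abs}
The functor $\cO_A$ is a $\cG$-structure. For every $(\cY,\cR) \in \LTop(\cG)$,
the canonical map $A \to \Gamma\cO_A$ induces an equivalence
$$ \theta: \Map_{\LTop(\cG)}\bigl((\Shv(\cD),\cO_A),(\cY,\cR)\bigr) \to
   \Map_{\Lex(\cG,\cS)}(A,\Gamma\cR). $$
In particular, the global sections functor $\LTop(\cG) \to \Lex(\cG,\cS)$ has a
left adjoint.
\end{theorem}

Write $A$ as the limit of a small cofiltered diagram $\{X_i\}_{i \in I}$ in $\cG$.
We first identify $\cD$ by a standard finiteness argument (compare
\cite[Lemma 2.2.4]{dagv}).

\begin{lemma}\label{lem:site}
The subcategory $\cD$ is the smallest full subcategory of $\Pro(\cG)_{/A}$ which
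is closed under finite limits and under the operations $V \mapsto V \times_X U$,
where $U \to X$ is admissible in $\cG$ and $V \to X$ is arbitrary.
\end{lemma}

\begin{proof}
Each object of $\cD$ is obtained from the final object $A$ by one such operation,
so it suffices to show that $\cD$ has the stated closure properties. For
$Z \in \cG_{/X_i}$ and $j \to i$, put $Z_j = X_j \times_{X_i} Z$ and
$Z_A = A \times_{X_i} Z \simeq \lim_j Z_j$. Mapping into an object of $\cG$ turns
cofiltered limits in $\Pro(\cG)$ into filtered colimits. Hence the objects of
$\cD$ are the $Z_A$ with $Z \to X_i$ admissible for some $i$, and
$$ \Map_{/A}(Z_A,Z'_A) \simeq \colim_j \Map_{/X_j}(Z_j,Z'_j). $$
Any cospan in $\cD$ therefore comes from a cospan of admissible objects over
some $X_j$. Its legs are admissible by cancellation, so its pullback is
admissible over $X_j$. As $A \in \cD$, this proves closure under finite limits.
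Similarly, a map $Z_A \to X$ factors through some $Z_j$. Then
$Z_A \times_X U \simeq (Z_j \times_X U)_A$, and the composite
$Z_j \times_X U \to Z_j \to X_j$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Apply (D) to $\cM = \cG \amalg_I I^{\triangleleft}$, choosing the finite limit cones
of $\cG$ and the empty cone at the vertex of $I^{\triangleleft}$. Then
$\Lex(\cE,\cY)$ is the $\infty$-category of pairs $(\cR,a)$, where
$\cR \in \Lex(\cG,\cY)$ and
$$ a \in \lim_i \Map_{\cY}(1,\cR(X_i)) \simeq \Map(A,\Gamma\cR). $$
Let $S$ consist of the images of the admissible morphisms of $\cG$.

Taking $\cY = \cS$ gives $\Lex(\cE,\cS)^{\op} \simeq \Pro(\cG)_{/A}$. The Yoneda
embedding thus identifies $\cE$ with a full subcategory of $\Pro(\cG)_{/A}$ closed
under finite limits. The image of $X \in \cG$ is $A \times X$, because both objects
corepresent the functor $(\cR,a) \mapsto \cR(X)$. Lemma \ref{lem:site} now gives
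$\cE_0 = \cD$. Under these identifications, $h$ is the pair consisting of
$\widetilde{\cO}$ and the equivalence $A \simeq \Gamma\widetilde{\cO}$.

The base changes of the monomorphisms in $W(\widetilde{\cO})$ to representable
presheaves are exactly the sieves which generate the topology of $\cD$. By
universality of colimits, a geometric morphism inverts $W(\widetilde{\cO})$ if
and only if it inverts these sieves. The left exact localization generated by a
set of sieves is sheafification for the topology they generate (T.6.2.2.17).
Hence sheafification $\lambda: \cP(\cD) \to \Shv(\cD)$ is the localization
generated by $W(\widetilde{\cO})$, and $\cO_A$ is a $\cG$-structure by part (1) of
Lemma \ref{lem:covers}.

The projection $(\cR,a) \mapsto \cR$ is a left fibration. As in the proof of
Theorem \ref{thm:rel}, it follows that the fiber of $\theta$ over $a$ is the space
of geometric morphisms $q: \Shv(\cD) \to \cY$ equipped with an $S$-local map
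$q\lambda h \to (\cR,a)$. By Lemma \ref{lem:covers}, every geometric morphism
$q': \cP(\cD) \to \cY$ which admits an $S$-local map $q'h \to (\cR,a)$ inverts
$W(\widetilde{\cO})$. The fiber is therefore the entire contractible space of
Proposition \ref{prop:key}.
\end{proof}

\begin{remark}
In \cite{dagv}, the absolute spectrum of $A$ is defined as the relative spectrum
of $(\cS,A)$ along $\cG_{\mathrm{disc}} \to \cG$, where $\cG_{\mathrm{disc}}$ has
the trivial topology and only equivalences are admissible. The space of maps
$(\cS,A) \to (\cY,\cR)$ in $\LTop(\cG_{\mathrm{disc}})$ is $\Map(A,\Gamma\cR)$,
since $\cS$ is initial in $\LTop$ and the functor $\cS \to \cY$ is left adjoint to
global sections. Theorem \ref{thm:abs} thus identifies that spectrum with
$(\Shv(\cD),\cO_A)$, which is the assertion of \cite[Theorem 2.2.12]{dagv}.
\end{remark}

\end{document}
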